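\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\def\wh{\widehat}
\def\p{\varphi}
\def\inv{^{-1}}
\def\ov#1{\overline{#1}}
\def\pv#1{\ensuremath{\mathbf{#1}}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\GG{\mathbb G}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Question}[Thm]{Question}

\numberwithin{equation}{section}

\title[The Freeness Problem for Sch\"utzenberger Groups]{The Freeness Problem for Sch\"utzenberger Groups of Primitive Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

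\begin{document}
\begin{abstract}
We determine when the maximal subgroup of a free profinite monoid
associated to a primitive aperiodic substitution is a free profinite
group. This happens exactly when the images of the powers of a return
substitution stabilize in the free group, so freeness is decidable.
Whether or not the group is free, we compute its rank and show that it
satisfies Schreier's index formula and contains every countably based
projective profinite group. If it is relatively free, or virtually
free, then it is free.
\end{abstract}
\maketitle

\section{Introduction}
Which maximal subgroups of a finitely generated free profinite monoid
are free profinite groups? The problem goes back to questions raised
by Margolis in 1997; see~\cite{CS}. All these groups are projective, by
a theorem of Rhodes and Steinberg~\cite{RS}. The main supply of
examples is Almeida's construction of a maximal subgroup, the
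\emph{Sch\"utzenberger group}, from an irreducible shift
space~\cite{Almeida,ACKP}. Two classical families of shifts are
specified by finite data: sofic shifts and the shifts generated by
primitive substitutions. For the first family the answer is known.
Steinberg~\cite{Steinberg} proved freeness for the full shift, that is,
for the minimal ideal, and Costa and Steinberg~\cite{CS} proved it for
all irreducible sofic shifts.

For the group $G(\sigma)$ of a primitive substitution $\sigma$ both
answers occur~\cite{Almeida}. Periodic substitutions give
$\wh{\ZZ}$~\cite{AV}, and we leave them aside. Almeida and Costa found
a presentation of $G(\sigma)$, from which they deduced that the
Thue--Morse group has rank three and is not relatively
free~\cite{AC1}; they later proved freeness for dendric
shifts~\cite{AC2}. Goulet-Ouellet~\cite{GO1} gave a test for freeness
that applies when the presentation has a non-singular incidence matrix,
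and used it to show that an invertible substitution can have a non-free
group. He obtained further necessary conditions from the pronilpotent
quotients~\cite{GO2}. As pointed out in~\cite[Section~4]{GO1}, the test
would apply to a presentation of this kind on the least possible number
of generators, but no method was known for finding one. For recent work
on the wider class of S-adic shifts see~\cite{ACG1,ACG2}.

In this paper we settle the freeness problem for all primitive
substitutions. From $\sigma$ one computes a \emph{return substitution},
whose definition is recalled in Section~\ref{s:prelim}. By a variety of
finite groups we mean a class closed under subgroups, quotients and
finite direct products.

\begin{Thm}\label{T:free}
Let $\sigma$ be a primitive aperiodic substitution. Let $\p$ be a
return substitution of $\sigma$, on $n$ letters, viewed as an
endomorphism of the free group $F$ of rank $n$. The following are
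equivalent:
\begin{enumerate}
\item $G(\sigma)$ is a free profinite group;
\item some open subgroup of $G(\sigma)$ is a free profinite group;
\item $G(\sigma)$ is free pro-\pv H for some variety \pv H of finite
groups;
\item $\p^n(F)=\p^{n+1}(F)$.
\end{enumerate}
In particular, it is decidable from $\sigma$ whether $G(\sigma)$ is
free.
\end{Thm}

The equivalence of (1) and (3) was known for invertible
substitutions~\cite{GO1}.

Theorem~\ref{T:free} rests on a formula for the \emph{rank} $d(G)$, the
least number of topological generators of $G$. It holds for an arbitrary
endomorphism $\p$ of a finitely generated free group $F$. Put
\[G_{\p}=\bigcap_{k\geq 0}\ov{\p^k(F)},\]
with closures taken in the profinite completion $\wh F$. These are the
$\omega$-presented groups of~\cite{GO1,GO2}, and the result of Almeida
and Costa says that $G(\sigma)\cong G_{\p}$ when $\p$ is a return
substitution of $\sigma$.

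\begin{Thm}\label{T:rank}
Let $\p$ be an endomorphism of a finitely generated free group $F$.
Then
\begin{equation}\label{rankformula}
d(G_{\p})=\min\{\rk L\mid \p^k(F)\leq L\leq F\text{ for some }k\geq 0\}.
\end{equation}
One can compute this number, together with an endomorphism $\psi$ of a
free group of that rank such that $G_{\psi}\cong G_{\p}$. Every open
subgroup $U$ of $G_{\p}$ satisfies Schreier's formula
\[d(U)-1=[G_{\p}:U]\,(d(G_{\p})-1).\]
\end{Thm}

Abelian quotients cannot detect this rank. For instance, $G_{\p}$ has no
non-trivial solvable quotient if $\p(F)\leq [F,F]$. Our third result
shows that the groups $G(\sigma)$, free or not, all have the same closed
subgroups up to isomorphism.

\begin{Thm}\label{T:sub}
Suppose that $G_{\p}$ is not procyclic. Then a profinite group embeds
in $G_{\p}$ if and only if it is countably based and projective. This
applies to $G(\sigma)$ for every primitive aperiodic substitution
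$\sigma$.
\end{Thm}

The \emph{topological rank} of a minimal shift is the least $t$ such
that it is conjugate to the Vershik system of a properly ordered
Bratteli diagram with at most $t$ vertices on each level~\cite{DP}.
Almeida, Costa and Goulet-Ouellet~\cite{ACG1} proved that it is at
least the rank of the Sch\"utzenberger group, and remarked that they
knew no shift for which the two differ. Formula~\eqref{rankformula}
gives an inequality in the other direction.

\begin{Thm}\label{T:top}
Let $\sigma$ be a primitive aperiodic substitution, let
$d=d(G(\sigma))$, and let $t$ be the topological rank of its shift. Then
$d\leq t\leq 2d-2$. There is an example with $d=3$ and $t=4$.
\end{Thm}

Our arguments use the iteration of a single endomorphism, and do not
apply to general minimal shifts. They also leave the following open.

\begin{Question}
Is it decidable whether two primitive substitutions have isomorphic
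Sch\"utzenberger groups?
\end{Question}

The heart of the paper is the lower bound in~\eqref{rankformula}. We
obtain it from a finite linear representation of $F$ that is periodic
under $\p$ and makes the Jacobian matrix of $\p$ invertible along its
whole orbit. The idea of finding periodic representations among the
points where $\p$ acts as a Frobenius map is due to Borisov and
Sapir~\cite{BS}. A theorem of Jaikin-Zapirain~\cite{Jaikin}, combined
with the elementary half of L\"uck's approximation
theorem~\cite{Lueck}, gives representations in which the Jacobian has a
small kernel. That is not enough, because the kernels could accumulate
along an orbit. We remove the kernel altogether by using tensor products
of two-dimensional representations, whose generic ranks are controlled
by a division algebra. This use of a division algebra is modelled on the
regularity lemma of Ivanyos, Qiao and Subrahmanyam~\cite{IQS}.

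\section{Substitutions and endomorphisms}\label{s:prelim}
General references for this section are~\cite{ACKP} for free profinite
monoids, \cite{RZ} for profinite groups and~\cite{KM} for subgroups of
free groups. Homomorphisms of profinite groups are always continuous.

Let $F$ be a finitely generated free group. By M.~Hall's theorem, a
finitely generated subgroup $H$ of $F$ satisfies $\ov H\cap F=H$, and
$\ov H$ can be identified with $\wh H$. An endomorphism $\p$ of $F$
extends to an endomorphism $\wh\p$ of $\wh F$. The powers
$\wh\p^{\,k!}$ converge uniformly to an idempotent endomorphism
$\wh\p^{\,\omega}$, whose image is $\bigcap_k\wh\p^{\,k}(\wh F)$ by
compactness. Thus $\wh\p^{\,\omega}$ is a retraction of $\wh F$ onto
$G_{\p}$.

A \emph{substitution} on a finite alphabet $A$ is an endomorphism
$\sigma$ of $A^*$ taking letters to non-empty words. It is
\emph{primitive} if, for some $k$, each word $\sigma^k(a)$ with $a\in A$
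has length at least two and contains every letter. It is \emph{proper}
if, for some $k$, these words all have the same first letter and all
have the same last letter. For $\sigma$ primitive, the factors of the
words $\sigma^k(a)$ are the factors of a minimal shift $X_{\sigma}$, and
$\sigma$ is \emph{aperiodic} if $X_{\sigma}$ is infinite. The
accumulation points of these factors in $\wh{A^*}$ form a regular
$\mathscr J$-class, and $G(\sigma)$ is its maximal subgroup.

Let $\sigma$ be primitive and aperiodic. There are a two-letter factor
$ba$ of $X_{\sigma}$ and $l\geq 1$ such that $\sigma^l(b)$ ends with $b$
and $\sigma^l(a)$ begins with $a$. A \emph{return word} is a word $w$
such that $bwa$ is a factor of $X_{\sigma}$ in which $ba$ occurs exactly
twice, as a prefix and as a suffix. The return words form a finite code
$R$, and $\sigma^l$ restricts to an endomorphism of the free monoid
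$R^*$, called a \emph{return substitution}. It is proper, primitive and
aperiodic, and it can be computed from $\sigma$~\cite{DHS,GO1}. The next
statement is~\cite[Theorems~6.2 and~6.4]{AC1}, in the form given
in~\cite[Section~3]{GO1}.

\begin{Thm}[Almeida--Costa]\label{T:AC}
Let $\sigma$ be a primitive aperiodic substitution. If $\p$ is a return
substitution of $\sigma$, or if $\sigma$ is proper and $\p=\sigma$, then
$G(\sigma)\cong G_{\p}$.
\end{Thm}

Now let $\p$ be any endomorphism of $F$. A homomorphism $\rho$ from $F$
to a finite group is \emph{periodic} if $\rho\p^m=\rho$ for some
$m\geq 1$. The following is a form of~\cite[Proposition~3.2]{AC1}.

\begin{Lemma}\label{periodic}
Let $Q$ be a finite group. Then $\rho\mapsto\wh\rho|_{G_{\p}}$ is a
bijection from the set of periodic homomorphisms $F\to Q$ to
$\Hom(G_{\p},Q)$, and corresponding homomorphisms have the same image.
\end{Lemma}
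\begin{proof}
For all large $k$ we have
$\wh\rho\,\wh\p^{\,\omega}=\wh\rho\,\wh\p^{\,k!}$. Hence $\rho$ is
periodic if and only if $\wh\rho\,\wh\p^{\,\omega}=\wh\rho$. The lemma
follows because $\wh\p^{\,\omega}$ is a retraction onto $G_{\p}$.
\end{proof}

Call $\p$ \emph{reduced} if $\p(F)$ lies in no subgroup of $F$ of rank
less than $\rk F$. A reduced endomorphism is injective, as $F$ is
Hopfian. A \emph{core} of $\p$ is a finitely generated subgroup $E\leq
F$ such that $\p(E)\leq E$, the restriction $\p|_E$ is reduced, and
$\p^n(F)\leq E$, where $n=\rk F$.

\begin{Prop}\label{core}
A core $E$ of $\p$ exists and can be computed. If $\psi=\p|_E$, then
$G_{\psi}=G_{\p}$. Moreover, $\psi$ is an automorphism if and only if
$\p^n(F)=\p^{n+1}(F)$.
\end{Prop}
\begin{proof}
If $\p(F)\leq L\leq F$, then the image of the Stallings graph of $\p(F)$
in that of $L$ defines a free factor of $L$ containing $\p(F)$. So by
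inspecting the finitely many quotients of the first graph we can decide
whether $\p$ is reduced and, if it is not, find such an $L$ with $\rk
L<n$. In that case $\p(L)\leq L$, and we repeat the procedure with
$\p|_L$. The subgroup reached after $i$ steps contains $\p^i(F)$, and
there are at most $n$ steps. We therefore end with a core.

For every $k$ we have
\begin{equation}\label{interlace}
\p^{n+k}(F)\leq\psi^k(E)\leq\p^k(F),
\end{equation}
which gives $G_{\psi}=G_{\p}$. If $\psi(E)=E$, then
$E\leq\p^{n+1}(F)\leq\p^n(F)\leq E$. Conversely, if
$\p^n(F)=\p^{n+1}(F)$, then~\eqref{interlace} gives
$\psi^n(E)=\psi^{n+1}(E)$, and so $E=\psi(E)$ by injectivity.
\end{proof}

A finitely generated subgroup $H\leq F$ is \emph{compressed} if $\rk
H\leq\rk L$ whenever $H\leq L\leq F$. It is \emph{inert} if $\rk(H\cap
L)\leq\rk L$ for all finitely generated $L\leq F$. Write $I_H$ for the
augmentation ideal of $\QQ H$. The algebra $\QQ F$ acts on $\ell^2(F)$
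by right multiplication, and so lies in the von Neumann algebra
$\mathcal N(F)$ and in its algebra $\mathcal U(F)$ of affiliated
operators. The division closure $\mathcal D$ of $\QQ F$ in $\mathcal
U(F)$ is a division ring~\cite{Linnell}. We shall
use~\cite[Corollary~1.2]{Jaikin}.

\begin{Thm}[Jaikin-Zapirain]\label{T:JZ}
If $H$ is compressed in $F$, then $H$ is inert in $F$ and the natural
map $\mathcal D\otimes_{\QQ H}I_H\to\mathcal D\otimes_{\QQ F}I_F$ is
injective.
\end{Thm}

Fix a basis $x_1,\ldots,x_n$ of $F$. The Fox derivatives of $w\in F$ are
the elements of $\ZZ F$ determined by $w-1=\sum_j(\partial w/\partial
x_j)(x_j-1)$. The \emph{Jacobian} of $\p$ is the matrix
\[J=\bigl(\partial\p(x_i)/\partial x_j\bigr)\in M_n(\ZZ F).\]
If $\rho$ is a representation of $F$ of degree $N$ and $M\in M_n(\ZZ
F)$, then $\rho(M)$ denotes the $nN\times nN$ matrix obtained by
applying $\rho$ to each entry.

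\begin{Prop}\label{l2}
If $\p$ is reduced, then $\xi\mapsto\xi J$ is injective on
$\ell^2(F)^n$.
\end{Prop}
\begin{proof}
The subgroup $H=\p(F)$ is compressed, with basis
$\p(x_1),\ldots,\p(x_n)$. With respect to the bases $\p(x_i)-1$ of $I_H$
and $x_j-1$ of $I_F$, the map in Theorem~\ref{T:JZ} is right
multiplication by $J$ on $\mathcal D^n$. Hence $J$ is invertible over
$\mathcal D$, and so over $\mathcal U(F)$. The orthogonal projection $P$
onto the kernel of $J$ in $\ell^2(F)^n$ belongs to $M_n(\mathcal N(F))$
and satisfies $PJ=0$. Thus $P=0$.
\end{proof}

\section{The proofs of Theorems~\ref{T:free}--\ref{T:top}}
Here we derive the theorems from two lemmas on the existence of periodic
representations. The lemmas are proved in the last two sections. We
begin with the rank formula, on which the other results depend.

\subsubsection*{Proof of Theorem~\ref{T:rank}}
If $\p^k(F)\leq L\leq F$, then $G_{\p}\leq\ov L$, so
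$G_{\p}=\wh\p^{\,\omega}(\ov L)$ and $d(G_{\p})\leq\rk L$. A core $E$ is
one such subgroup $L$. By Proposition~\ref{core},
formula~\eqref{rankformula} and the computability statement will follow
once we know that $d(G_{\p})\geq\rk E$. Replacing $\p$ by $\p|_E$, we
may assume for the rest of the proof that $\p$ is reduced. We may also
assume $n=\rk F\geq 1$. The following lemma is proved in
Section~\ref{s:main}.

\begin{Lemma}\label{main}
Let $\p$ be a reduced endomorphism of $F\neq 1$, with Jacobian $J$. Then
there are a finite field $\FF$, an integer $N\geq 1$ and a periodic
homomorphism $\rho:F\to\GL_N(\FF)$ such that $\rho\p^i(J)$ is invertible
for every $i\geq 0$.
\end{Lemma}

Put $V=\FF^N$ and $Q=\GL_N(\FF)$. The lifts to $V\rtimes Q$ of a
homomorphism $\eta:F\to Q$ are the maps $w\mapsto(c(w),\eta(w))$ with
$c(ww')=c(w)+\eta(w)c(w')$. They correspond bijectively to the vectors
$(c(x_1),\ldots,c(x_n))\in V^n$, and
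\[c(w)=\sum_j\eta(\partial w/\partial x_j)\,c(x_j).\]
Composition with $\p$ takes lifts of $\eta$ to lifts of $\eta\p$. In
these coordinates it is the linear map $\eta(J)$.

Choose $\rho$ as in Lemma~\ref{main}, with $\rho\p^m=\rho$. Taking
$\eta=\rho,\rho\p,\ldots,\rho\p^{m-1}$ in turn, we see that composition
with $\p^m$ permutes the $|V|^n$ lifts of $\rho$. All these lifts are
therefore periodic. By Lemma~\ref{periodic} they give $|V|^n$ distinct
homomorphisms $G_{\p}\to V\rtimes Q$, each of which lifts
$\wh\rho|_{G_{\p}}$. Such a lift is determined by its values on a set of
topological generators, so there are at most $|V|^{d(G_{\p})}$ of them.
Hence $d(G_{\p})\geq n$, proving~\eqref{rankformula}.

For open subgroups we need one more observation.

\begin{Prop}\label{open}
Let $\p$ be reduced and let $U$ be an open subgroup of $G_{\p}$. There
are $l\geq 1$ and a $\p^l$-invariant subgroup $K\leq F$ of index
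$[G_{\p}:U]$ such that $\psi=\p^l|_K$ is reduced and $G_{\psi}=U$. If
$\psi$ is an automorphism, then so is $\p$.
\end{Prop}
\begin{proof}
By Lemma~\ref{periodic}, the action of $G_{\p}$ on $G_{\p}/U$
corresponds to a transitive permutation representation $\eta$ of $F$
with $\eta\p^l=\eta$ for some $l\geq 1$. Let $K$ be the stabilizer in
$F$ of the coset $U$. It has the required index, $\ov K\cap G_{\p}=U$,
and $(\p^l)\inv(K)=K$. The retraction $\wh\psi^{\,\omega}$ is the
restriction of $\wh\p^{\,\omega}$ to $\ov K$. Its image is its set of
fixed points, namely $\ov K\cap G_{\p}=U$.

The subgroup $H=\p^l(F)$ has rank $n=d(G_{\p})$, so it is compressed
by~\eqref{rankformula}, and inert by Theorem~\ref{T:JZ}. Also
$\psi(K)=H\cap K$. If $\psi(K)\leq L\leq K$ with $L$ finitely generated,
then $H\cap L=\psi(K)$, whence $\rk L\geq\rk\psi(K)=\rk K$. So $\psi$ is
reduced. Finally, $\eta(H)=\eta(F)$ gives $F=HK$. If $\psi(K)=K$, then
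$K\leq H$, so $H=F$ and $\p$ is onto.
\end{proof}

By what we have already proved, $d(U)=\rk K$. Schreier's formula in $F$
gives $\rk K-1=[G_{\p}:U](n-1)$, and Theorem~\ref{T:rank} follows.\qed

\subsubsection*{Proof of Theorem~\ref{T:sub}}
Closed subgroups of $\wh F$ are countably based and
projective~\cite[Section~7.6]{RZ}. For the converse we may pass to a
core, and so assume that $\p$ is injective and $\rk F\geq 2$. We use the
next lemma, proved in Section~\ref{s:simple}.

\begin{Lemma}\label{simple}
Let $\p$ be an injective endomorphism of $F$, where $\rk F\geq 2$, and
let $m\geq 5$. Then there is a periodic epimorphism from $F$ to a finite
group whose commutator subgroup is simple and contains a copy of the
alternating group $A_m$.
\end{Lemma}

Let $G'$ be the closed commutator subgroup of $G_{\p}$. By
Lemmas~\ref{periodic} and~\ref{simple}, $G'$ maps onto non-abelian
finite simple groups $S_1,S_2,\ldots$ of strictly increasing orders such
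that $A_i$ embeds in $S_i$. As these groups are pairwise non-isomorphic,
the induced map $G'\to\prod_iS_i$ is onto. A countably based profinite
group $P$ embeds in a countable product of finite groups, and each
finite group embeds in $S_i$ for all large $i$. Hence $P$ embeds in
$\prod_iS_i$. If $P$ is projective, this embedding lifts to a
homomorphism $P\to G'$, which must be injective.

It remains to see that $G(\sigma)$ is not procyclic. Let $\p$ be a
return substitution of $\sigma$, on the alphabet $R$. If
$d(G_{\p})\leq 1$, then some $\p^k(F)$ is cyclic
by~\eqref{rankformula}. The words $\p^k(r)$ with $r\in R$ then commute,
so they are powers of a single word. This contradicts the aperiodicity
of $\p$.\qed

\subsubsection*{Proof of Theorem~\ref{T:free}}
Let $E$ be a core of $\p$ and put $\psi=\p|_E$. By Theorem~\ref{T:AC}
and Proposition~\ref{core}, $G(\sigma)\cong G_{\psi}$, and (4) says that
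$\psi$ is an automorphism. In that case $G_{\psi}=\wh E$, so (4) implies
(1). Clearly (1) implies (2) and (3). If (3) holds, then
Theorem~\ref{T:sub} shows that every finitely generated free profinite
group is pro-\pv H. So \pv H consists of all finite groups, and (1)
holds.

To prove that (2) implies (4), first let $\theta$ be any reduced
endomorphism of a finitely generated free group $K$ such that
$G_{\theta}$ is free. Theorem~\ref{T:rank} gives $G_{\theta}\cong\wh K$,
and we can now argue as in~\cite[Section~4]{GO1}. Finitely generated
profinite groups are Hopfian, so the retraction
$\wh\theta^{\,\omega}:\wh K\to G_{\theta}$ is injective and hence is the
identity. Thus $\theta(K)$ is dense in $\wh K$, and $\theta(K)=K$ by
Hall's theorem.

Now let $U$ be a free open subgroup of $G_{\psi}$.
Proposition~\ref{open} expresses $U$ as $G_{\theta}$ with $\theta$
reduced. We have just seen that $\theta$ is an automorphism, and so by
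the same proposition $\psi$ is one too.

Finally, $\p$ is computable and (4) can be tested by comparing two
Stallings graphs.\qed

\smallskip
The same proof shows that (1), (2) and (4) are equivalent for the group
$G_{\p}$ of an arbitrary endomorphism $\p$.

\subsubsection*{Proof of Theorem~\ref{T:top}}
The inequality $d\leq t$ is proved in~\cite{ACG1}. Let $\p$ be a return
substitution of $\sigma$, on the alphabet $R$. We recall two facts
from~\cite{DHS}. First, $X_{\sigma}$ is conjugate to the tower over
$X_{\p}$ in which the letter $r\in R$ has height $|r|$, the length of
the return word. Second, if $\psi$ is a proper primitive aperiodic
substitution on $R$, then the tower over $X_{\psi}$ with these heights
is the Vershik system of the stationary properly ordered diagram of
$\psi$, with $|r|$ edges from the root to $r$.

Suppose that $X_{\psi}=X_{\p}$ and that $\psi$ factors as $R^+\to B^+\to
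R^+$. After discarding unused letters of $B$, we can insert a level $B$
between any two consecutive levels $R$ of the diagram, and then
telescope to the new levels. This does not change the Vershik system, so
$t\leq|B|$. We construct such a factorization with $|B|\leq 2d-2$. Note
that $d\geq 2$ by Theorem~\ref{T:sub}.

By~\eqref{rankformula}, some $\p^k(F)$ lies in a subgroup of rank $d$.
In the Stallings graph of this subgroup, take the union of the closed
paths at the base vertex $o$ labelled by the words $\p^k(r)$. It is a
strongly connected directed graph, whose numbers $e$ of edges and $v$ of
vertices satisfy $e-v\leq d-1$. If a vertex other than $o$ has only one
incoming edge or only one outgoing edge, delete it, and replace each
path of length two through it by an edge labelled with the product of
the two labels. This preserves $e-v$ and the labels of closed paths at
$o$. Continue until each vertex other than $o$ has at least two incoming
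and at least two outgoing edges.

If $o$ has at least two incoming or at least two outgoing edges, then
$e\geq 2v$, and we let $u$ be the empty word. Otherwise $o$ has exactly
one of each, and these are distinct because $\p^k(F)$ is not cyclic. In
this case let $u$ be the label of the outgoing edge and delete $o$ as
above; again $e\geq 2v$. In both cases
\[e\leq 2(e-v)\leq 2d-2,\]
and each $u\inv\p^k(r)u$ is a positive word labelling a directed path.
So the substitution $\psi_0:r\mapsto u\inv\p^k(r)u$ factors through the
free semigroup on the edges.

Put $\psi=\p^j\psi_0$ with $j$ large. It is proper because $\p$ is, and
primitive because it has the same incidence matrix as $\p^{j+k}$. Each
word $\psi^i(r)$ is a cyclic conjugate of $\p^{i(j+k)}(r)$. Hence the
minimal shifts $X_{\psi}$ and $X_{\p}$ have arbitrarily long common
factors, and so coincide. This proves $t\leq 2d-2$.

For the example, define $\sigma$ by
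\[1\mapsto 12314,\qquad 2\mapsto 12324,\qquad 3\mapsto 14314,\qquad
4\mapsto 14324.\]
It is proper and primitive. It is aperiodic because $\sigma^k(1)$ and
$\sigma^k(2)$ are distinct words of the same length with the common
prefix $\sigma^{k-1}(123)$. Since
$\sigma(4)=\sigma(3)\sigma(1)\inv\sigma(2)$, Theorem~\ref{T:AC} gives
$d\leq 3$. In view of $t\leq 2d-2$, it suffices to prove $t\geq 4$.

The dimension group $K$ of $X_{\sigma}$ is the direct limit of the
ordered group $\ZZ^4$ under the incidence matrix
$M$~\cite{DHS,DP}, whose rows are $(2,1,1,1)$, $(1,2,1,1)$, $(2,0,1,2)$
and $(1,1,1,2)$. Put
\[\Lambda=\{z\in\ZZ^4\mid z_1+z_4=z_2+z_3\},\qquad
\lambda(z)=z_1+z_4,\qquad y=(1,1,1,1).\]
Then $M\ZZ^4\subseteq\Lambda$, and on $\QQ\Lambda$ we have
$Mz=z+2\lambda(z)y$ and $\lambda(Mz)=5\lambda(z)$. Thus $M$ is
invertible on $\QQ\Lambda$, and $K=\bigcup_kM^{-k}\Lambda$ inside this
space. The form $\lambda$ is strictly positive on non-zero positive
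elements of $K$. As $M$ fixes $\QQ\Lambda\cap\ker\lambda$ pointwise,
$\lambda$ induces an isomorphism $K/\Lambda\cong\ZZ[1/5]/\ZZ$. So the
finitely generated subgroups of $K$ containing $\Lambda$ are the groups
$M^{-k}\Lambda$.

Suppose $t\leq 3$. Then $K$ is a direct limit of groups $\ZZ^j$ with
$j\leq 3$, ordered coordinatewise. Hence the four vectors $(1,1,0,0)$,
$(0,0,1,1)$, $(1,0,1,0)$, $(0,1,0,1)$ are non-negative integer
combinations of three positive elements $e_1,e_2,e_3$ of $K$. These
vectors generate $\Lambda$, which has rank three, so the $e_i$ form a
basis of some $M^{-k}\Lambda$. For the same reason each $e_i$ occurs
with a positive coefficient in the sum $2y$ of the four vectors.
Therefore $M^{-k}y=5^{-k}y$ is a combination of $e_1,e_2,e_3$ with
positive integer coefficients. Since $\lambda(e_i)\geq 5^{-k}$ and
$\lambda(y)=2$, we obtain $2\cdot 5^{-k}\geq 3\cdot 5^{-k}$, a
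contradiction.\qed

\section{The proof of Lemma~\ref{simple}}\label{s:simple}
Both lemmas depend on the same source of periodic homomorphisms, and
Lemma~\ref{simple} is the more direct application of it. Let $p$ be a
prime and $\Bbbk$ an algebraic closure of $\FF_p$. For a power $q$ of
$p$, write $\Fr_q$ for the $q$-power Frobenius map of a variety defined
over $\FF_p$. The following result of Hrushovski~\cite{Hrushovski} is
given a geometric proof in~\cite[Theorem~0.1]{Varshavsky}.

\begin{Thm}[Hrushovski]\label{T:H}
Let $C$ and $Y$ be irreducible varieties over $\Bbbk$, with $Y$ defined
over $\FF_p$, and let $c_1,c_2:C\to Y$ be dominant morphisms. For every
sufficiently large power $q$ of $p$ there is a point $z\in C$ with
$c_2(z)=\Fr_q(c_1(z))$.
\end{Thm}

Let $\GG$ be a connected affine algebraic group defined over $\FF_p$,
and let $n=\rk F$. The set $\Hom(F,\GG(\Bbbk))=\GG(\Bbbk)^n$ is an
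irreducible variety, and $\Phi(\rho)=\rho\p$ is a morphism from it to
itself, defined over $\FF_p$. Let $Y_j$ be the Zariski closure of the
image of $\Phi^j$. The $Y_j$ form a descending chain of irreducible
varieties, and $Y_{j+1}$ is the closure of $\Phi(Y_j)$. So the dimension
drops at each step until the chain becomes constant. Writing $Y(\GG)$
for its final value, we have
\begin{equation}\label{stable}
Y_j=Y(\GG)\quad\text{for all } j\geq n\dim\GG.
\end{equation}
The next proposition is the version we need of the method of Borisov and
Sapir~\cite{BS}.

\begin{Prop}\label{frobenius}
Let $O$ be a Zariski open subset of $\Hom(F,\GG(\Bbbk))$ meeting
$Y(\GG)$. Then there are $\rho\in O$ and a power $q$ of $p$ such that
$\rho\p^i=\Fr_q^i\circ\rho$ for all $i\geq 0$. In particular, $\rho$ has
finite image and is periodic.
\end{Prop}
\begin{proof}
The variety $Y=Y(\GG)$ is defined over $\FF_p$, and $\Phi$ restricts to
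a dominant map from $Y$ to itself. Apply Theorem~\ref{T:H} with $C=O\cap
Y$, with $c_1$ the inclusion and with $c_2=\Phi|_C$. We obtain $\rho\in
O$ with $\rho\p=\Fr_q\circ\rho$, and the formula follows by induction on
$i$. For some $m$ all the $\rho(x_j)$ lie in the finite group
$\GG(\FF_{q^m})$, and then $\rho\p^m=\rho$.
\end{proof}

We now fix any prime $p$, take $\GG=\PGL_m$, and use two results on its
subgroups.

The first is due to Larsen and Pink~\cite[Theorems~0.5 and~0.6]{LP}.
There is a finite-dimensional rational representation $\pi$ of $\GG$
with the following property. If $\Gamma\leq\GG(\Bbbk)$ is finite and
every $\pi(\Gamma)$-invariant subspace is $\pi(\GG(\Bbbk))$-invariant,
then there is a possibly twisted Frobenius map $f$ of $\GG$ such that
the commutator subgroup $S$ of the fixed group $\GG^f$ is simple and
$S\leq\Gamma\leq\GG^f$. In this situation $[\Gamma,\Gamma]=S$. Moreover,
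$S$ is a group $\mathrm{PSL}_m(q')$ or $\mathrm{PSU}_m(q')$, so the even
permutation matrices give a copy of $A_m$ in $S$.

The second is due to Breuillard, Green, Guralnick and
Tao~\cite[Theorem~1.1]{BGGT}. If $\Omega\supseteq\Bbbk$ is an
uncountable algebraically closed field, then $\GG(\Omega)$ contains a
non-abelian free subgroup all of whose non-abelian subgroups are Zariski
dense.

Let $\iota$ embed $F$ in such a free subgroup, and put $j=n\dim\GG$.
Since $\p$ is injective and $n\geq 2$, the group $\iota\p^j(F)$ is
Zariski dense. Let $e$ be the dimension of the linear span of
$\pi(\GG(\Bbbk))$. By density there are $w_1,\ldots,w_e\in F$ such that
the matrices $\pi\iota\p^j(w_i)$ are linearly independent. Let $O$ be
the open set of those $\rho$ for which
$\pi\rho(w_1),\ldots,\pi\rho(w_e)$ are linearly independent. The
preimage of $O$ under $\Phi^j$ is an open subvariety defined over
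$\Bbbk$. It has the point $\iota$ over $\Omega$, so it has a point over
$\Bbbk$. By~\eqref{stable}, $O$ meets $Y(\GG)$.

Proposition~\ref{frobenius} now gives a periodic $\rho\in O$ with finite
image $\Gamma$. The sets $\pi(\Gamma)$ and $\pi(\GG(\Bbbk))$ have the
same linear span, and hence the same invariant subspaces. By the theorem
of Larsen and Pink, $[\Gamma,\Gamma]$ is simple and contains $A_m$. This
proves Lemma~\ref{simple}.\qed

\section{The proof of Lemma~\ref{main}}\label{s:main}
We shall apply Proposition~\ref{frobenius} to a direct power $\SL_2^s$.
A homomorphism $\rho=(\rho_1,\ldots,\rho_s)$ from $F$ to this group,
over any commutative ring, gives a representation
\[\rho^{\otimes}=\rho_1\otimes\cdots\otimes\rho_s\]
of degree $2^s$. For $M\in M_n(\ZZ F)$, the entries of
$\rho^{\otimes}(M)$ are polynomials with integer coefficients in the
entries of the matrices $\rho_i(x_j)$. We write $\nul$ for the dimension
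of the kernel of a square matrix, taken over $\QQ$ for integer matrices,
and define
\[\nu_s(M)=\min\{\nul\rho^{\otimes}(M)\mid
\rho\in\Hom(F,\SL_2(\ZZ)^s)\}.\]

Let $\Omega$ be an algebraically closed field of characteristic zero.
The function $\rho\mapsto\nul\rho^{\otimes}(M)$ on
$\Hom(F,\SL_2(\Omega)^s)$ takes its least value on a non-empty Zariski
open set. Since $\SL_2(\ZZ)$ is Zariski dense in $\SL_2(\Omega)$, that
least value is $\nu_s(M)$.

\begin{Prop}\label{divisible}
For every $M\in M_n(\ZZ F)$ and $s\geq 1$, the integer $\nu_s(M)$ is
divisible by $2^s$.
\end{Prop}
\begin{proof}
Let $P$ be the $\QQ$-algebra with generators $u_1,v_1,\ldots,u_s,v_s$,
subject to the relations that $u_iv_i=-v_iu_i$ and that generators with
different indices commute. It is an iterated skew polynomial ring, and
so has no zero divisors. The squares $u_i^2,v_i^2$ generate a central
polynomial subring, over which $P$ is free of rank $4^s$. Let $K$ be the
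field of fractions of this subring, and let $D$ be the algebra obtained
from $P$ by extending scalars to $K$. Being finite-dimensional and
without zero divisors, $D$ is a division algebra. Furthermore,
\[D=D_1\otimes_K\cdots\otimes_KD_s,\]
where $D_i$ is the quaternion algebra over $K$ generated by $u_i$ and
$v_i$.

Let $\Omega$ be an algebraic closure of $K$, and identify each
$\Omega\otimes_KD_i$ with $M_2(\Omega)$. The Kronecker product then
identifies $\Omega\otimes_KD$ with $M_{2^s}(\Omega)$. As $K$ is
infinite, $D_i$ is Zariski dense in $M_2(\Omega)$. The determinant
restricts on $D_i$ to the reduced norm, which has values in $K$.
Consider the morphism
\[\GL_2(\Omega)\to\SL_2(\Omega),\qquad g\mapsto g^2/\det g.\]
It is dominant, since its image contains all diagonalizable elements,
and it maps $D_i\setminus\{0\}$ into the group
$D_i^1=D_i\cap\SL_2(\Omega)$. Therefore $D_i^1$ is Zariski dense in
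$\SL_2(\Omega)$.

It follows that the least nullity $\nu_s(M)$ is attained at some $\rho$
with $\rho_i(F)\leq D_i^1$ for all $i$. For this $\rho$, the $2^s\times
2^s$ blocks of $\rho^{\otimes}(M)$ belong to $D$. Invertible row and
column operations over $D$ bring the matrix to block diagonal form, with
each diagonal block equal to zero or to the identity. Its nullity over
$\Omega$ is thus a multiple of $2^s$.
\end{proof}

The next estimate is an instance of Kazhdan's inequality, the elementary
half of the approximation theorem in~\cite{Lueck}. We include the
proof.

\begin{Prop}\label{small}
Let $M\in M_n(\ZZ F)$ be such that $\xi\mapsto\xi M$ is injective on
$\ell^2(F)^n$, and let $\tau:F\to\SU(2)$ be injective. Then the tensor
powers of $\tau$ satisfy
\[\lim_{s\to\infty}2^{-s}\nul\tau^{\otimes s}(M)=0.\]
\end{Prop}
\begin{proof}
Let $M^*$ be obtained by transposing $M$ and inverting the group
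elements, and put $T=MM^*$. Choose $c$ greater than the sum of the
absolute values of all coefficients of all entries of $T$. In any
unitary representation, $T$ acts as a positive operator of norm at most
$c$, so $S=1-T/c$ acts as a positive contraction. Counting the
eigenvalue $1$ gives, for every $k\geq 1$,
\[\nul\tau^{\otimes s}(M)=\nul\tau^{\otimes s}(T)\leq
\tr\tau^{\otimes s}(S^k).\]
Write the sum of the diagonal entries of $S^k$ as a finite sum
$\sum_ga_{k,g}\,g$. Then
\[2^{-s}\tr\tau^{\otimes s}(S^k)=
\sum_ga_{k,g}\left(\frac{\tr\tau(g)}{2}\right)^s.\]
If $g\neq 1$, then $\tau(g)$ has infinite order, and so
$|\tr\tau(g)|<2$. Consequently
\[\limsup_{s\to\infty}2^{-s}\nul\tau^{\otimes s}(M)\leq a_{k,1}
=\sum_{i=1}^n\langle e_iS^k,e_i\rangle,\]
where $e_i\in\ell^2(F)^n$ has the identity of $F$ in position $i$ and
zero elsewhere. By the spectral theorem, $S^k$ converges strongly on
$\ell^2(F)^n$ to the projection onto the kernel of $T$. This kernel is
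zero, as $\langle\xi T,\xi\rangle=\|\xi M\|^2$. Hence $a_{k,1}\to 0$ as
$k\to\infty$.
\end{proof}

Now let $\p$ be reduced, with Jacobian $J$, and put $\theta=\p^{3n}$.
Choose an embedding $\tau:F\to\SU(2)$, which is possible because
$\SU(2)$ contains a non-abelian free group. Then $\tau\theta$ is also
injective. By Propositions~\ref{l2} and~\ref{small}, there is $s\geq 1$
with
\[\nu_s(\theta(J))\leq\nul\tau^{\otimes s}(\theta(J))
=\nul(\tau\theta)^{\otimes s}(J)<2^s.\]
Proposition~\ref{divisible} forces $\nu_s(\theta(J))=0$. Set
$\Delta(\rho)=\det\rho^{\otimes}(J)$. We have shown that there is a
homomorphism $\eta:F\to\SL_2(\ZZ)^s$ for which the integer
$\Delta(\eta\theta)$ is non-zero. Choose a prime $p$ not dividing it,
and let $\ov\eta$ be the reduction of $\eta$ modulo $p$.

We return to the notation of Section~\ref{s:simple}, with this prime and
with $\GG=\SL_2^s$. The variety $\Hom(F,\GG(\Bbbk))$ is the product of
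$s$ copies of $\Hom(F,\SL_2(\Bbbk))$, and $\Phi$ acts on each copy
separately. Hence
\[Y(\GG)=Y(\SL_2)^s.\]
Since $\dim\SL_2=3$, it follows from~\eqref{stable} that
$\ov\eta\theta=\Phi^{3n}(\ov\eta)$ lies in $Y(\GG)$. It is important
here that the exponent $3n$ does not depend on $s$.

The open set $O=\{\rho\mid\Delta(\rho)\neq 0\}$ contains
$\ov\eta\theta$, and so meets $Y(\GG)$. By Proposition~\ref{frobenius}
there is a periodic $\rho\in O$ with $\rho\p^i=\Fr_q^i\circ\rho$ for all
$i$. The polynomial $\Delta$ has coefficients in $\FF_p$, whence
\[\det\bigl(\rho^{\otimes}\p^i(J)\bigr)=\Delta(\rho\p^i)
=\Delta(\rho)^{q^i}\neq 0\qquad(i\geq 0).\]
The representation $\rho^{\otimes}$ is periodic and is defined over a
finite field, so it has all the required properties. This proves
Lemma~\ref{main}, and with it Theorems~\ref{T:free}--\ref{T:top}.\qed

\end{document}
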